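\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbf B}
\newcommand{\ch}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}(n,\R)}
\newcommand{\SO}{\mathrm{SO}(n)}

\begin{document}

\title{The lattice counting estimate\\ and the theta series of a rotated lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bownik and Lemvig that, for every real matrix $B$ with $|\det B|>1$, almost every rotation of any given lattice satisfies the lattice counting estimate. The proof averages a Gaussian sum over rotations and applies the Poisson summation formula. It needs no diophantine approximation, no theorem of Minkowski, and no information about $B$ beyond its determinant. As consequences, we recover the estimate for almost every lattice and for almost every dilation, and we give a self-contained proof that minimally supported frequency (MSF) wavelets exist in each of these settings.
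\end{abstract}

\section{Introduction}

Given a matrix $A\in\GL$ and a full-rank lattice $\Gamma\subset\R^n$, a function $\psi\in L^2(\R^n)$ is a wavelet for the pair $(A,\Gamma)$ if the functions $|\det A|^{j/2}\psi(A^j\cdot-\gamma)$, $j\in\Z$, $\gamma\in\Gamma$, form an orthonormal basis. It is an MSF wavelet if, in addition, $|\hat\psi|$ is a multiple of an indicator function. When all eigenvalues of $A$ lie outside the closed unit disc, MSF wavelets exist for every lattice, by a theorem of Dai, Larson, and Speegle \cite{DLS}. For other dilations the position of the lattice matters. This dependence was studied by Speegle \cite{Sp}, and the pairs admitting an MSF wavelet were determined by Ionascu and Wang \cite{IW} in the plane and by Bownik and Speegle \cite{BS} in all dimensions.

Bownik and Lemvig \cite{BL} isolated the following condition on a dilation and a lattice. Here $\B(0,r)$ is the open Euclidean ball of radius $r$ about the origin, and all lattices in this paper have full rank.

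\begin{definition}
Let $B\in\GL$ with $|\det B|>1$, and let $\Gamma\subset\R^n$ be a lattice. The \emph{lattice counting estimate} holds for $(B,\Gamma)$ if for each $r>0$ there is a constant $C$ with
\begin{equation}\label{lce}
\#\bigl(\Gamma\cap B^j(\B(0,r))\bigr)\le C\max(1,|\det B|^j)\qquad\text{for all }j\in\Z.
\end{equation}
\end{definition}

They proved that the usual equations characterize the Parseval wavelet frames for $(A,\Gamma)$ whenever this estimate holds for $(A^T,\Gamma^*)$, where
\[
\Gamma^*=\{x\in\R^n:\langle x,\gamma\rangle\in\Z\text{ for all }\gamma\in\Gamma\}
\]
is the dual lattice. Recent examples of van Velthoven and Voigtlaender \cite{VV} show that these equations can fail for general pairs. The main theorem of \cite{BL} says that the estimate is nevertheless typical: for every $B$ with $|\det B|>1$ and every lattice $\Lambda$, it holds for $(B,U\Lambda)$ for almost all $U\in\SO$.

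The original proof, which is the one described in the survey \cite{BR} and the only one we know of, is diophantine. It extends a lemma of Skriganov \cite{Sk} to bound the product of the coordinates of a lattice vector from below, and it follows this product under the powers of $B$ by means of the real Jordan form. It then uses large arithmetic progressions in convex bodies, which come from Minkowski's second theorem, together with a volume packing lemma.

In this paper we replace all of these steps by one inequality, Lemma~\ref{avg}, which is the integral test for a decreasing radial function. Applied to $\Lambda$, it gives \eqref{lce} for $j\le0$. Applied to $\Lambda^*$, it gives \eqref{lce} for $j>0$ by Poisson summation. Section~\ref{sec:count} carries this out and deduces the versions for almost every lattice and almost every dilation. Section~\ref{sec:msf}, which is not needed for the counting estimate, derives the existence of MSF wavelets. Together they recover Theorem~4.2, Corollary~4.7, and Theorem~4.9 of \cite{BL} in full. The results of \cite{BL} on the local integrability condition and on dilations expanding on a subspace are independent of these, and we do not revisit them.

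Both of our tools are known from other settings. Comparing a lattice with its dual through Gaussian sums is the method of Banaszczyk \cite{Ba}; see also Micciancio and Regev \cite{MR}. Lemma~\ref{avg} is a one-sided analogue, for rotations, of Siegel's mean value theorem \cite{Si}. Rotational averages of lattice sums were estimated by counting points in balls by Marklof and Str\"ombergsson \cite[Section 5.1]{MS} and by Athreya, Ghosh, and Tseng \cite[Section 3]{AGT}, who treat limits along a diagonal flow. Random rotations and the dual lattice also both appear in \cite{Sk}. Our contribution is the observation that a crude bound on the average, uniform over all matrices and used on both sides of the Poisson formula, already proves the theorem.

\section{The lattice counting estimate for generic pairs}\label{sec:count}

In this section we prove the theorem of Bownik and Lemvig. We write $|E|$ for the Lebesgue measure of a set $E$, $|\R^n/\Gamma|$ for the covolume of a lattice $\Gamma$, and $dU$ for the Haar probability measure on $\SO$. The \emph{theta series} of $\Gamma$ is
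\[
\Theta(\Gamma)=\sum_{\gamma\in\Gamma}e^{-\pi|\gamma|^2}.
\]
Since $e^{-\pi|x|^2}$ is its own Fourier transform, the Poisson summation formula reads
\begin{equation}\label{poisson}
\Theta(\Gamma)=\frac{\Theta(\Gamma^*)}{|\R^n/\Gamma|}.
\end{equation}
Recall also that $(M\Gamma)^*=(M^T)^{-1}\Gamma^*$ for $M\in\GL$. In particular, $(U\Gamma)^*=U\Gamma^*$ for $U\in\SO$.

\begin{lemma}\label{avg}
For every lattice $\Lambda\subset\R^n$ there is a constant $c(\Lambda)$ such that
\begin{equation}\label{avg1}
\int_{\SO}\bigl(\Theta(MU\Lambda)-1\bigr)\,dU\le\frac{c(\Lambda)}{|\det M|}
\qquad\text{for all }M\in\GL.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the length of a shortest nonzero vector of $\Lambda$. If $R\le\ell$, then $\B(0,R)$ contains no nonzero point of $\Lambda$. If $R>\ell$, it contains at most $(1+2R/\ell)^n\le(3R/\ell)^n$ of them, because the balls of radius $\ell/2$ about lattice points are disjoint. Hence, with $c(\Lambda)=3^n/|\B(0,\ell)|$,
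\begin{equation}\label{balls}
\#\bigl((\Lambda\setminus\{0\})\cap\B(0,R)\bigr)\le c(\Lambda)\,|\B(0,R)|\qquad\text{for all }R>0.
\end{equation}

The left side of \eqref{avg1} equals $\sum_{\gamma\in\Lambda\setminus\{0\}}F(\gamma)$, where
\[
F(x)=\int_{\SO}e^{-\pi|MUx|^2}\,dU.
\]
For each $U$, the integrand decreases along every ray from the origin and has integral $1/|\det M|$ over $\R^n$. The same is therefore true of $F$. Moreover, $F$ is continuous, and it is radial since it is even and rotation invariant. Thus, for $t>0$, the set $\{F>t\}$ is empty or an open ball about the origin, and \eqref{balls} gives
\begin{align*}
\sum_{\gamma\in\Lambda\setminus\{0\}}F(\gamma)
&=\int_0^\infty\#\{\gamma\in\Lambda\setminus\{0\}:F(\gamma)>t\}\,dt\\
&\le c(\Lambda)\int_0^\infty|\{F>t\}|\,dt
=c(\Lambda)\int_{\R^n}F(x)\,dx=\frac{c(\Lambda)}{|\det M|}.\qedhere
\end{align*}
\end{proof}

The main result is the following, which is \cite[Theorem 4.2]{BL}.

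\begin{theorem}\label{main}
Let $B\in\GL$ with $|\det B|>1$, and let $\Lambda\subset\R^n$ be a lattice. For almost every $U\in\SO$, the lattice counting estimate holds for $(B,U\Lambda)$.
\end{theorem}

To prove it, we attach to a pair $(B,\Gamma)$ the series of nonnegative terms
\begin{equation}\label{S}
S(B,\Gamma)=\sum_{k=0}^\infty\bigl(\Theta(B^k\Gamma)-1\bigr)
+\sum_{k=0}^\infty\bigl(\Theta((B^T)^k\Gamma^*)-1\bigr).
\end{equation}

\begin{lemma}\label{det}
If $|\det B|>1$ and $S(B,\Gamma)<\infty$, then the lattice counting estimate holds for $(B,\Gamma)$.
\end{lemma}

\begin{proof}
Each point of $B^{-j}\Gamma$ in $\B(0,r)$ contributes at least $e^{-\pi r^2}$ to $\Theta(B^{-j}\Gamma)$, so
\[
\#\bigl(\Gamma\cap B^j(\B(0,r))\bigr)\le e^{\pi r^2}\,\Theta(B^{-j}\Gamma).
\]
If $j\le0$, then $\Theta(B^{-j}\Gamma)\le1+S(B,\Gamma)$. If $j>0$, then \eqref{poisson} gives
\[
\Theta(B^{-j}\Gamma)=\frac{|\det B|^j}{|\R^n/\Gamma|}\,\Theta((B^T)^j\Gamma^*)
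\le\frac{1+S(B,\Gamma)}{|\R^n/\Gamma|}\,|\det B|^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{avg} to $\Lambda$ with $M=B^k$, and to $\Lambda^*$ with $M=(B^T)^k$. Summing over $k$, we obtain
\begin{equation}\label{mean}
\int_{\SO}S(B,U\Lambda)\,dU\le\bigl(c(\Lambda)+c(\Lambda^*)\bigr)\sum_{k=0}^\infty|\det B|^{-k}<\infty.
\end{equation}
Hence $S(B,U\Lambda)<\infty$ for almost every $U$, and Lemma~\ref{det} applies.
\end{proof}

\begin{remark}
The proof gives slightly more than was stated. For $\Gamma=U\Lambda$, the constant in \eqref{lce} can be taken to be
\[
C=e^{\pi r^2}\max(1,|\R^n/\Lambda|^{-1})\bigl(1+S(B,U\Lambda)\bigr).
\]
By \eqref{mean}, this is an integrable function of $U$, and its mean has a bound that depends on $B$ only through $|\det B|$.
\end{remark}

Let $\mathcal L_n=\mathrm{SL}(n,\R)/\mathrm{SL}(n,\Z)$ be the space of lattices of covolume one, with its invariant probability measure $\mu_{\mathcal L}$. The next result contains \cite[Corollary 4.7]{BL}.

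\begin{corollary}\label{cor}
We have $S(B,\Gamma)<\infty$, and hence the lattice counting estimate for $(B,\Gamma)$,
\begin{enumerate}
\item[(i)] for each $B\in\GL$ with $|\det B|>1$ and $\mu_{\mathcal L}$-almost every $\Gamma\in\mathcal L_n$;
\item[(ii)] for each lattice $\Gamma$ and Haar-almost every $B\in\GL$ with $|\det B|>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $S$ is lower semicontinuous, since $S(B,P\Z^n)$ is a sum of nonnegative continuous functions of $B,P\in\GL$. Thus the indicator function $h$ of the set $\{(B,\Gamma):|\det B|>1,\ S(B,\Gamma)=\infty\}$ is Borel. By \eqref{mean}, we have $\int h(B,U\Gamma)\,dU=0$ for every pair $(B,\Gamma)$. As $\mu_{\mathcal L}$ is invariant under rotations, Tonelli's theorem gives
\[
\int_{\mathcal L_n}h(B,\Gamma)\,d\mu_{\mathcal L}(\Gamma)
=\int_{\mathcal L_n}\int_{\SO}h(B,U\Gamma)\,dU\,d\mu_{\mathcal L}(\Gamma)=0,
\]
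which is (i). Rotating a lattice does not change its theta series, so $h(U^{-1}BU,\Gamma)=h(B,U\Gamma)$. The Haar measure $dB$ on $\GL$ is invariant under conjugation, and therefore
\[
\int_{\GL}h(B,\Gamma)\,dB=\int_{\GL}\int_{\SO}h(B,U\Gamma)\,dU\,dB=0.
\]
This is (ii).
\end{proof}

\section{Existence of MSF wavelets}\label{sec:msf}

In this section we show that the convergence of \eqref{S} also yields an MSF wavelet. We say that a Borel set $E\subset\R^n$ \emph{packs by translations} if $\sum_{\gamma\in\Gamma}\ch_E(x+\gamma)\le1$ for all $x$, and that it \emph{tiles by translations} if, in addition, equality holds for almost every $x$. Packing and tiling \emph{by dilations} are defined in the same way from the sum $\sum_{j\in\Z}\ch_E(B^jx)$.

As in \cite{BL}, the link with lattice points is a criterion of Ionascu and Wang \cite[Theorem 2.5]{IW}. We include a proof to keep the paper self-contained. Its plan is not new. In Step~1, later and smaller pieces displace parts of earlier ones, as in the iterative constructions of \cite{IW} and \cite[Section 3]{BS}; by allowing an orbit to be met many times, we can choose all the pieces at the outset. Steps~2 and~3 are the Cantor--Schr\"oder--Bernstein argument behind \cite[Theorem 2.2]{IW}.

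\begin{proposition}\label{tile}
Let $B\in\GL$ with $b=|\det B|>1$, and let $\Gamma$ be a lattice. Suppose that for every $r>0$,
\begin{equation}\label{triv}
\Gamma\cap B^{-j}(\B(0,r))=\{0\}\qquad\text{for infinitely many }j\in\N.
\end{equation}
Then some Borel set $W$ tiles both by translations and by dilations.
\end{proposition}

\begin{proof}
\emph{Step 1: a set $V$ that packs by translations and tiles by dilations.}
Put $j_0=0$. Using \eqref{triv} with $r=2k$, choose $j_0<j_1<j_2<\cdots$ such that, for $k\ge1$, the set $T_k=B^{-j_k}(\B(0,k))$ packs by translations and $|T_k|\le2^{-k}b^{-j_{k-1}}$. Define
\[
T_k'=T_k\setminus\bigcup_{m>k}(T_m+\Gamma),\qquad T=\bigcup_{k\ge1}T_k'.
\]
No coset of $\Gamma$ meets two of the sets $T_k'$, so $T$ packs by translations. Since $T_k$ packs by translations, we have $|T_k\cap(T_m+\Gamma)|\le|T_m|$, and hence
\[
|\B(0,k)\setminus B^{j_k}T|\le b^{j_k}|T_k\setminus T_k'|\le b^{j_k}\sum_{m>k}|T_m|\le2^{-k}.
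\]
Letting $k\to\infty$, we see that $J(x)=\{j\in\Z:B^jx\in T\}$ is nonempty for almost every $x$. It is also bounded above for almost every $x$, because
\[
\int_{\R^n}\sum_{j\ge0}\ch_T(B^jx)\,dx=|T|\sum_{j\ge0}b^{-j}<\infty.
\]
Let $V=T\setminus\bigcup_{j\ge1}B^{-j}T$. Then $B^jx\in V$ exactly when $j$ is the largest element of $J(x)$, so $V$ has the required properties.

\emph{Step 2: a set $D$ that tiles by translations and packs by dilations.}
Since $b>1$, there are $v\in\C^n\setminus\{0\}$ and $\lambda\in\C$ with $B^Tv=\lambda v$ and $|\lambda|>1$. Then $p(x)=|v^Tx|$ is a nonzero seminorm on $\R^n$ with $p(Bx)=|\lambda|p(x)$. Let $D_0$ be a half-open fundamental parallelepiped of $\Gamma$. As $p$ is bounded on $D_0$, the set $D=x_0+D_0$ satisfies $\sup_Dp<|\lambda|\inf_Dp$ once $p(x_0)$ is large enough. Thus $D$ packs by dilations, and it meets each coset of $\Gamma$ exactly once.

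\emph{Step 3: combining $V$ and $D$.}
The points whose $B$-orbit misses $V$ form a Borel null set. Remove from $\R^n$, and from $V$ and $D$, all images of this set under the countable group generated by $B$ and the translations by $\Gamma$. What remains has full measure and is a union of cosets as well as a union of orbits. Now each $x\in V$ has a unique translate $\tau(x)\in D$, and each $y\in D$ has a unique dilate $\delta(y)\in V$. By the packing properties, $\tau\colon V\to D$ and $\delta\colon D\to V$ are injective. They map Borel sets to Borel sets, since $\tau(E)=D\cap(E+\Gamma)$ and $\delta(E)=V\cap\bigcup_{j\in\Z}B^jE$. Put
\[
V'=\bigcup_{k\ge0}(\delta\circ\tau)^k\bigl(V\setminus\delta(D)\bigr),\qquad
D'=D\setminus\tau(V'),\qquad W=V'\cup D'.
\]
Then $V'=(V\setminus\delta(D))\cup\delta(\tau(V'))=V\setminus\delta(D')$, so we have the disjoint unions
\[
D=\tau(V')\sqcup D',\qquad V=V'\sqcup\delta(D').
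\]
By the first, $W$ meets each remaining coset exactly once. By the second, it meets each remaining orbit exactly once.
\end{proof}

We can now deduce \cite[Theorem 4.9]{BL}.

\begin{theorem}\label{msf}
An MSF wavelet for $(A,\Gamma)$ exists
\begin{enumerate}
\item[(i)] for each $A\in\GL$ with $|\det A|\ne1$, each lattice $\Lambda$, and $\Gamma=U\Lambda$ with almost every $U\in\SO$;
\item[(ii)] for each $A\in\GL$ with $|\det A|\ne1$ and $\mu_{\mathcal L}$-almost every $\Gamma\in\mathcal L_n$;
\item[(iii)] for each lattice $\Gamma$ and Haar-almost every $A\in\GL$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pairs $(A,\Gamma)$ and $(A^{-1},\Gamma)$ have the same wavelets, inversion preserves Haar null sets, and the matrices with $|\det A|=1$ form a null set. We may therefore assume that $|\det A|>1$. By \eqref{mean} and Corollary~\ref{cor}, it is enough to find an MSF wavelet whenever $S(A,\Gamma)<\infty$.

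Let $B=A^T$. The terms of the second series in $S(A,\Gamma)$ tend to zero, so for every $r>0$,
\[
\#\bigl((\Gamma^*\setminus\{0\})\cap B^{-j}(\B(0,r))\bigr)\le e^{\pi r^2}\bigl(\Theta(B^j\Gamma^*)-1\bigr)<1
\qquad\text{for all large }j.
\]
By Proposition~\ref{tile}, some set $W$ tiles by $\Gamma^*$-translations and by $B$-dilations. The first tiling shows that the functions $|W|^{-1/2}e^{-2\pi i\langle\gamma,\xi\rangle}$, $\gamma\in\Gamma$, form an orthonormal basis of $L^2(W)$. The second shows that $L^2(\R^n)=\bigoplus_{j\in\Z}L^2(B^jW)$. By Plancherel's theorem, $\hat\psi=|W|^{-1/2}\ch_W$ defines an MSF wavelet for $(A,\Gamma)$.
\end{proof}

\end{document}
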